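\documentclass[11pt]{article}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\def\CSP{{\rm CSP}}
\def\supp{\mathsf{supp}}
\def\pr{{\rm pr}}
\def\zF{{\mathbb F}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cH{{\mathcal H}}
\def\cK{{\mathcal K}}
\def\cP{{\mathcal P}}
\def\cQ{{\mathcal Q}}
\def\cW{{\mathcal W}}
\def\ba{{\bf a}}
\def\bb{{\bf b}}
\def\bc{{\bf c}}
\def\bd{{\bf d}}
\def\bs{{\bf s}}
\def\bt{{\bf t}}
\def\bw{{\bf w}}
\def\bx{{\bf x}}
\def\by{{\bf y}}
\def\bz{{\bf z}}
\def\ang#1{\langle #1\rangle}
\let\sse=\subseteq
\let\ov=\overline
\let\gm=\gamma
\let\Gm=\Gamma
\let\ld=\lambda

\title{Modular Counting over Mal'tsev Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

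\begin{document}
\maketitle

\begin{abstract}
The problem $\#_p\CSP(\cH)$ asks for the number, modulo a fixed prime $p$, of homomorphisms from an input structure to a fixed finite structure $\cH$. Its complexity is studied through the relations definable in $\cH$ by conjunction and modular quantifiers. If these relations have a Mal'tsev polymorphism, the problem is known to be tractable for $p=2$. For odd $p$ the question was left open even on three elements, because summing out variables produces partition functions over a finite field.

We prove that a Mal'tsev polymorphism gives a polynomial time algorithm for every prime and every finite domain. The same holds for weighted constraints over any finite field. In contrast with exact counting, no balance, orthogonality or type condition has to be added. This completes the classifications of Bulatov and Kazeminia for conservative and 3-element domains. We also show that the condition is decidable, and that on larger domains it is not necessary for tractability, even in the absence of $p$-automorphic polynomials.
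\end{abstract}

\section{Introduction}

\subparagraph*{The Constraint Satisfaction Problem.}
Fix a finite relational structure $\cH$. The problem $\CSP(\cH)$ asks whether an input structure has a homomorphism to $\cH$, and $\#\CSP(\cH)$ asks how many it has. Both problems have been classified completely, see \cite{Bulatov17,Zhuk20} and \cite{Bulatov13,DR13}. The central notion for counting is that of a \emph{Mal'tsev polymorphism}, an operation $m$ that preserves the relations of $\cH$ and satisfies $m(x,y,y)=m(y,y,x)=x$. Without one, $\#\CSP(\cH)$ is $\#P$-complete \cite{BD07}. With one, solution sets have compact representations \cite{BD06}, but counting may still be hard, and tractability requires a further balance condition. For complex weights the criterion of Cai and Chen \cite{CC17} imposes conditions on supports, on orthogonality of rows, and on the partition of rows into types. Liu and Meng \cite{LM26} showed that it is decidable.

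\subparagraph*{Modular counting.}
For a prime $p$, the problem $\#_p\CSP(\cH)$ asks for the number of homomorphisms modulo $p$. Solutions can now cancel, so existential quantifiers are replaced by modular ones \cite{KB25}. The formula $\exists^{\equiv p}\by\,\Phi(\bx,\by)$ holds at $\ba$ if the number of tuples $\bb$ satisfying $\Phi(\ba,\bb)$ is not divisible by $p$. A relation is \emph{$p$-mpp-definable} if it can be defined from the relations of $\cH$ and equality using conjunction and such quantifiers. The set of these relations is denoted $\ang\cH_p$.

For $p=2$ the relation defined by a formula determines the number of extensions of every tuple modulo $p$. For odd $p$ it does not. The nonzero residues act as weights, and one has to evaluate partition functions over the field $\zF_p$. The positivity and interpolation arguments used in characteristic zero are not available there.

\subparagraph*{Existing results.}
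Faben \cite{Faben08} classified modular counting on two elements, and Guo, Huang, Lu and Xia \cite{GHLX11} treated the weighted Boolean case. For graphs, Bulatov and Kazeminia \cite{BK22} proved the classification conjectured by Faben and Jerrum \cite{FJ15}.

For general structures, Kazeminia and Bulatov \cite{KB25} gave a polynomial time algorithm for $\#_2\CSP(\cH)$ when $\ang\cH_2$ has a Mal'tsev polymorphism. In \cite{BK26} the same authors introduced $p$-automorphic polynomials. They proved that the absence of a Mal'tsev polymorphism of $\ang\cH_p$ implies $\#_pP$-hardness in two cases: for $p$-conservative structures, and for 3-element structures without a $p$-automorphic polynomial. In both cases they left open what happens when $p$ is odd and a Mal'tsev polymorphism exists. They identified partition functions over finite fields as the obstacle.

\subparagraph*{Our contribution.}
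We settle this case on all finite domains.

\begin{theorem}\label{the:main}
Let $p$ be a prime and $\cH$ a finite relational structure. If $\ang\cH_p$ has a Mal'tsev polymorphism, then $\#_p\CSP(\cH)$ is solvable in polynomial time.
\end{theorem}

The structure may be multi-sorted, need not be rigid, and may be expanded by constants. The degree of the polynomial depends on the size of the domain. Theorem~\ref{the:main} is a special case of a result on weighted languages. Call such a language \emph{Mal'tsev} if one Mal'tsev operation preserves the supports of all the functions obtained from it by products and summation.

\begin{theorem}\label{the:weighted}
For every finite field and every Mal'tsev language $\Gm$ over this field, the partition function of $\Gm$ can be computed in polynomial time.
\end{theorem}

Thus over a finite field a condition on supports alone suffices. Together with the hardness results of \cite{BK26} this gives the following dichotomies.

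\begin{corollary}\label{cor:dichotomy}
Let $p$ be a prime. Let $\cH$ be a structure with constants that is $p$-conservative, or has three elements and no $p$-automorphic polynomial. Then $\#_p\CSP(\cH)$ is solvable in polynomial time if $\ang\cH_p$ has a Mal'tsev polymorphism, and is $\#_pP$-complete otherwise.
\end{corollary}

The algorithm of Cai and Chen does not apply under our hypothesis. It needs the tuples with a given row type to form a Mal'tsev relation, and this can fail (Example~\ref{exa:types}). We call a unary weight \emph{neutral} if multiplying by it never changes whether a sum is zero. Modulo neutral weights, rows depend affinely on the other variables (Section~\ref{sec:neutral}). Neutral weights themselves cannot be seen in supports, yet they affect the answer.

Our main technical result, Theorem~\ref{the:zero}, controls them. It says that over a finite field any nondegenerate system of nowhere-zero binary weights produces a sum equal to zero. Section~\ref{sec:tools} derives from it two ways to simplify a sum. The algorithm in Section~\ref{sec:algorithm} uses these to shrink the support of the summand while keeping its total, with a recursion on the size of the domain.

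We use the compact representations of \cite{BD06,DR13}, and we compute supports of marginals one variable at a time as in \cite{CC17}. An induction on domain size through a maximal set of independent coordinates also occurs in the work of Zhou \cite{Zhou26} on complex Holant problems.

We do not obtain a dichotomy for all structures. Section~\ref{sec:classification} shows that such a dichotomy needs a further idea: for every odd $p$ there is a tractable structure with $3p-2$ elements that has neither a Mal'tsev polymorphism nor a $p$-automorphic polynomial.

\section{Preliminaries}

Throughout, $\zF$ is a finite field of order $q$ and characteristic $p$, and $D$ is a finite set. If $D$ is multi-sorted, every variable ranges over its own sort and a Mal'tsev operation is a family of operations, one for each sort. No argument changes, so we suppress sorts.

We write $[n]=\{1,\dots,n\}$. For a function $f$ with values in $\zF$, its \emph{support} $\supp f$ is the set on which it is nonzero, and $\sum f$ is the sum of all its values. We write $f^{-1}$ for $f^{2q-3}$, which is the inverse of $f$ on its support and zero elsewhere. We often use \emph{independence of characters}: distinct homomorphisms from a group to $\zF^*$ are linearly independent over $\zF$.

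\subsection{Weighted Languages}

A \emph{language} $\Gm$ is a finite set of functions $D^r\to\zF$. An \emph{instance} consists of a finite set of variables and a list of constraints, each applying a member of $\Gm$ to a tuple of variables. Its \emph{weight function} $F$ is the product of its constraints, and its \emph{partition function} is $\sum F$.

Let $\cW=\cW(\Gm)$ be the set of all functions obtained from the weight function of an instance by fixing some variables to elements of $D$, summing over some others, and multiplying by a scalar. It is closed under these three operations, under products, and under permuting, identifying and adding variables. A relation is \emph{definable} if it is the support of some $f\in\cW$. In this case its indicator function $f^{q-1}$ belongs to $\cW$. The language $\Gm$ is \emph{Mal'tsev} if some Mal'tsev operation preserves every definable relation.

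For a structure $\cH$, let $\Gm_\cH$ be the language over $\zF_p$ consisting of the indicator functions of equality and of the relations of $\cH$. Every member of $\ang\cH_p$ is definable, since a modular quantifier is a summation followed by raising to the power $p-1$. Conversely, every nonempty definable relation arises from a member of $\ang\cH_p$ by fixing coordinates. Mal'tsev operations are idempotent, so fixing coordinates preserves invariance. Therefore $\Gm_\cH$ is Mal'tsev if and only if $\ang\cH_p$ has a Mal'tsev polymorphism, and Theorem~\ref{the:main} follows from Theorem~\ref{the:weighted}.

\subsection{Mal'tsev Polymorphisms and Frames}

Fix a Mal'tsev operation $m$, and call a relation \emph{invariant} if $m$ preserves it. Invariant relations are \emph{rectangular}: for any split of the coordinates into two groups, any two of the \emph{rows} $\{\bb\mid(\ba,\bb)\in R\}$ are equal or disjoint. Let $\bs[v\mapsto c]$ denote the tuple $\bs$ with coordinate $v$ changed to $c$. Then
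\begin{equation}\label{equ:move}
m(\ba,\bs,\bs[v\mapsto c])=\ba[v\mapsto c]\qquad\text{whenever } a_v=s_v.
\end{equation}
Hence an invariant relation $R\sse A_1\times\dots\times A_n$ containing $\bs$ is the whole product if and only if it contains all the tuples $\bs[v\mapsto c]$ with $c\in A_v$.

A \emph{fork} of $R\sse D^n$ is a triple $(i,a,b)$ such that two tuples of $R$, possibly equal, agree on the first $i-1$ coordinates and have $a$ and $b$ in coordinate $i$. A \emph{frame} of $R$ is a subset of at most $2n|D|^2$ tuples that has the same forks as $R$.

\begin{lemma}[\cite{BD06}, see also \cite{DR13}]\label{lem:BD}
An invariant relation $R$ is the closure under $m$ of any of its frames. Given a frame of $R$ and an invariant constraint of bounded arity, a frame of the set of tuples of $R$ satisfying the constraint can be computed in polynomial time.
\end{lemma}

A \emph{search procedure} for a relation receives values for any set of coordinates. It returns a tuple of the relation with these values, or reports that there is none. By Lemma~\ref{lem:BD} a frame gives a polynomial time search procedure, and in particular a membership test.

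\begin{lemma}\label{lem:frames}
Let $R\sse D^n$ be invariant.
\begin{enumerate}
\item[(1)] A frame of $R$ can be computed with polynomially many calls to a search procedure. Frames of projections and conjunctions of invariant relations can be computed from frames of these relations in polynomial time.
\item[(2)] Let $\tau$ map $R$ to a set of bounded size so that $\tau(m(\ba,\bb,\bc))$ is determined by $\tau(\ba),\tau(\bb),\tau(\bc)$. Given a frame of $R$, a preimage of every value of $\tau$ can be found with polynomially many steps and evaluations of $\tau$.
\item[(3)] A strictly decreasing chain of invariant relations in $D^n$ has at most $n|D|^2+1$ members.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For each $i$ and $a$, search for $\ba\in R$ with $a_i=a$. Then for each $b$, search for a tuple that agrees with $\ba$ before coordinate $i$ and has $b$ there. If $\bc,\bd$ witness the fork $(i,a,b)$, then $m(\ba,\bc,\bd)$ is such a tuple, so all forks are found. Projections and direct products have obvious search procedures. A conjunction is a projection of a direct product on which equalities have been imposed.

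(2) Keep one tuple of the frame for each value of $\tau$ on the frame. Apply $m$ to triples of kept tuples, keeping the results with new values, until no new value appears. The set of tuples of $R$ whose value has been found is closed under $m$ and contains the frame. So it equals $R$.

(3) If $Q\sse R$ are invariant and have the same forks, a frame of $Q$ is a frame of $R$, and so $Q=R$.
\end{proof}

\section{Neutral Weights}\label{sec:neutral}

In this section and in Sections~\ref{sec:tools} and~\ref{sec:algorithm}, $\Gm$ is a fixed Mal'tsev language and $m$ preserves all definable relations.

Let $B\sse D$ be nonempty and definable. The unary functions of $\cW$ with support exactly $B$ form an abelian group $G_B$ under pointwise multiplication. Its order is prime to $p$. We call $u\in G_B$ \emph{neutral} if
\[
\sum h\ne0\ \Longrightarrow\ \sum hu\ne0\qquad\text{for all unary $h\in\cW$ with $\supp h\sse B$.}
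\]
The set $U_B$ of neutral weights is closed under products, so it is a subgroup of $G_B$. It contains the functions that are constant on $B$. Applying the definition to $u^{-1}$ shows that the implication is an equivalence. If we first sum over all variables but one, we obtain the following.

\begin{lemma}\label{lem:neutral}
Let $f(\bx,y)\in\cW$ vanish whenever $y\notin B$, and let $u\in U_B$. Then $\sum f(\bx,y)u(y)=0$ if and only if $\sum f=0$.
\end{lemma}

The next lemma describes how a row $f(\ba,\cdot)$ depends on $\ba$ modulo neutral weights.

\begin{lemma}\label{lem:affine}
Let $f(\bx,y)\in\cW$, and let $B$ be a nonempty row of $\supp f$. Set
\[
R=\{\ba\mid\supp f(\ba,\cdot)=B\},\qquad \gm(\ba)=f(\ba,\cdot)\,U_B\in G_B/U_B\quad(\ba\in R).
\]
Then $R$ and the relation $E=\{(\ba,\bb,\bc,\bd)\in R^4\mid\gm(\ba)\gm(\bc)=\gm(\bb)\gm(\bd)\}$ are definable. Moreover, for all $\ba,\bb,\bc\in R$,
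\[
\gm(m(\ba,\bb,\bc))=\gm(\ba)\gm(\bb)^{-1}\gm(\bc).
\]
\end{lemma}

\begin{proof}
By rectangularity $R=\supp f(\cdot,b)$ for any $b\in B$. A quadruple from $R^4$ belongs to $E$ if and only if
\[
\sum_y h(y)\,f(\ba,y)\,f^{-1}(\bb,y)\,f(\bc,y)\,f^{-1}(\bd,y)\ne0
\]
for each of the finitely many unary $h\in\cW$ with $\supp h\sse B$ and $\sum h\ne0$. So $E$ is a conjunction of definable relations, and is definable. Applying $m$ to its members $(\ba,\bb,\bb,\ba)$, $(\bb,\bb,\bb,\bb)$, $(\bb,\bb,\bc,\bc)$ gives $(\ba,\bb,\bc,m(\ba,\bb,\bc))\in E$.
\end{proof}

No such statement holds for the rows themselves.

\begin{example}\label{exa:types}\rm
Let $\zF=\zF_7$. Take a sort $X$ with 14 elements, a sort $Y=\{0,1\}$, and a map $\ell:X\to\{0,1\}$ that takes each value 7 times. Let $\Gm$ consist of the function
\[
f(x_1,x_2,y)=2^{\ell(x_1)\ell(x_2)y}.
\]
Summing over a variable of sort $X$ gives zero. Summing over a variable of sort $Y$ gives a factor $1+2^j$, which is never zero. So every member of $\cW$ is either zero or nowhere zero, and $\Gm$ is Mal'tsev. The rows of $f$ are $(1,1)$ and $(1,2)$, and both are neutral. The set of pairs $(x_1,x_2)$ with row $(1,1)$ is not rectangular, so no Mal'tsev operation preserves it.
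\end{example}

\section{Vanishing Networks}\label{sec:zero}

This section does not depend on $\Gm$. Let $A$ be a finite set, $\nu:A\to\zF^*$, and let $\cB$ be a set of functions $A^2\to\zF^*$ that is closed under swapping the arguments. A \emph{twist} is a product of functions $b(\cdot,c)$ with $b\in\cB$ and $c\in A$. The twists form a group.

A \emph{network} is a finite directed multigraph, with loops allowed, in which every edge $e$ carries some $b_e\in\cB$ and every vertex $i$ carries a twist $h_i$. Its \emph{value} is
\[
\sum_{\bx}\ \prod_i\nu(x_i)h_i(x_i)\prod_{e=(i,j)}b_e(x_i,x_j),
\]
where $\bx$ ranges over the assignments of elements of $A$ to the vertices. We say that $\cB$ \emph{separates points} if for all $a\ne a'$ there is $b\in\cB$ such that $b(a,\cdot)$ and $b(a',\cdot)$ are not proportional.

\begin{theorem}\label{the:zero}
If $|A|\ge2$ and $\cB$ separates points, then there are two networks that differ only in their twists, one with value zero and the other with a nonzero value.
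\end{theorem}

Distinct points of $A$ give distinct characters of the group of twists. So on a fixed labelled graph the value, viewed as a function of the twists, is a combination of distinct characters with nonzero coefficients. It is therefore nonzero for some twists, and it suffices to find a network with value zero.

\emph{For the rest of this section we assume that there is no such network}, and we derive a contradiction.

Let $\cC$ be the set of nonzero scalar multiples of the functions obtained from networks by leaving some vertices free. A free vertex is not summed over and has no factor $\nu$. The set $\cC$ is closed under products, under permuting, identifying, adding and fixing variables, and under summation with weight $\nu$. By assumption its members are nowhere zero. Hence the members of a given arity form a finite group, and we may divide by them.

Let $G$ be the group of unary members of $\cC$. For $g\in G$ and $X\sse A$ set
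\[
g[X]=\sum_{a\in X}\nu(a)g(a).
\]
Then $g[A]\ne0$ for all $g\in G$.

Fix $a_0\in A$. A binary $b\in\cC$ is \emph{normal} if $b(a_0,\cdot)=b(\cdot,a_0)=1$. Any binary member can be made normal by dividing by its row and column through $a_0$ and rescaling. Let $T\le G$ be generated by the functions $b(\cdot,c)$ with $b$ normal. Since $\cB$ separates points, distinct points of $A$ give distinct characters of $T$. The point $a_0$ gives the trivial character.

\subsection{Feedback and Forced Partitions}

A \emph{system} is a loopless directed multigraph whose edges carry normal functions. Given an assignment $\bx$, the \emph{field} $F_i^\bx\in T$ at a vertex $i$ is the product of the functions on the edges at $i$, with the other endpoint $j$ of each edge fixed to $x_j$.

\begin{lemma}\label{lem:feedback}
For every map $h:A^2\to T$ there is a system with two assignments $\bx,\bx'$ such that every pair from $A^2$ occurs as $(x_i,x'_i)$, and
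\[
F_i^{\bx}=1,\qquad F_i^{\bx'}=h(x_i,x'_i)\qquad\text{for every vertex $i$.}
\]
\end{lemma}

\begin{proof}
The vertices are the quadruples $(a,a',j,\epsilon)$ with $a,a'\in A$, $j\in[q-1]$ and $\epsilon\in\{0,1\}$. Such a vertex receives $a$ from $\bx$ and $a'$ from $\bx'$. Write $h(a,a')=\prod_tb_t(\cdot,c_t)$ with all $b_t$ normal. For all $t,j,\epsilon$ add an edge carrying $b_t$ from $(a,a',j,\epsilon)$ to $(a_0,c_t,1,1-\epsilon)$.

The edges leaving $(a,a',j,\epsilon)$ contribute $1$ to its field under $\bx$, and $h(a,a')$ under $\bx'$. The edges entering a vertex come in groups of $q-1$, indexed by $j$. The edges of one group make equal contributions, so their product is $1$.
\end{proof}

A partition $\ld$ of $A$ is \emph{forced} if for every $g\in G$ exactly one class $X$ has $g[X]\ne0$. We denote this class by $L(g)$.

\begin{lemma}\label{lem:forced}
Let $\ld$ be a forced partition with at least two classes. Then there are $a,a'$ in the same class, a normal $b$, and $g\in G$ such that
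\[
L(g\,b(\cdot,a))\ne L(g\,b(\cdot,a')).
\]
\end{lemma}

\begin{proof}
Suppose not. Consider a system with $n$ vertices and a tuple $(g_1,\dots,g_n)\in G^n$. Call a tuple of classes $(X_1,\dots,X_n)$ \emph{stable} if $L(g_iF_i^\bx)=X_i$ for all $i$, where $\bx\in X_1\times\dots\times X_n$. By our supposition, applied one edge at a time, this does not depend on the choice of $\bx$.

The sum of $\prod_i\nu(x_i)g_i(x_i)\prod_e b_e$ over all assignments is nonzero. So it is nonzero over some product $X_1\times\dots\times X_n$. For each $i$, the sum over $x_i\in X_i$ is then nonzero for some values of the other variables in their classes. This says that $(X_1,\dots,X_n)$ is stable. Thus every member of $G^n$ has a stable tuple.

On the other hand, a given tuple of classes is stable for exactly $\prod_i|L^{-1}(X_i)|$ members of $G^n$. These numbers add up to $|G|^n$. Hence every member of $G^n$ has exactly one stable tuple.

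By independence of characters, for every class $X$ there is $h_X\in T$ with $h_X[X]\ne0$, that is, with $L(h_X)=X$. Let $[a]$ denote the class of $a$. Apply Lemma~\ref{lem:feedback} to $h(a,a')=h_{[a']}/h_{[a]}$, and set $g_i=h_{[x_i]}$. Then
\[
g_iF_i^\bx=h_{[x_i]},\qquad g_iF_i^{\bx'}=h_{[x'_i]}.
\]
So the tuples of classes of $\bx$ and of $\bx'$ are both stable. They are different because every pair occurs as $(x_i,x'_i)$, a contradiction.
\end{proof}

\subsection{Functions of High Order}

The \emph{difference} of a nowhere-zero function $f(x,\by)$ in the variable $x$ along a pair $(a,a')$ is the function $f(a',\by)/f(a,\by)$. Differences in distinct variables commute. Taking a difference in every variable gives an element of $\zF^*$, called a \emph{full difference}.

A family of functions has \emph{order at least $k$} if some $k$-ary member has a full difference other than $1$. All the families below are closed under permuting and fixing variables. If such a family has order less than $k$, then taking differences in any $k$ variables of any member gives the constant $1$.

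\begin{lemma}\label{lem:amplify}
If $\cC$ has order at least $3$, then it has unbounded order.
\end{lemma}

\begin{proof}
We show that order at least $k\ge3$ implies order at least $2k-2>k$.

Let $G_k\le G$ be generated by the functions $u$ obtained from $k$-ary members $f\in\cC$ by taking differences in $k-1$ variables. Let $\ld$ be the partition in which two points share a class when all members of $G_k$ agree on them. It has at least two classes.

Suppose that a generator $u$ comes from $f(x,\cdot)$ and the pairs $(z_i,z'_i)$, $i\in[k-1]$. Let $S_u(x,\by)\in\cC$ be the result of taking differences of $f(x,\cdot)$ along the pairs $(z_i,y_i)$. Then $S_u(x,\by)=1$ if $y_i=z_i$ for some $i$, and $S_u(x,\bz')=u(x)$.

\smallskip
{\sc Case 1.} For some $g\in G$ the map $u\mapsto(gu)[A]/g[A]$ is not a character of $G_k$.
\smallskip

Then there are $g'\in gG_k$ and generators $u_1,u_2$ with
\[
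\frac{(g'u_1u_2)[A]\cdot g'[A]}{(g'u_1)[A]\cdot(g'u_2)[A]}\ne1.
\]
Indeed, otherwise $(g'u_1)[A]/g'[A]$ would be independent of $g'\in gG_k$ for each generator $u_1$, and the map would be multiplicative. The displayed ratio is a full difference of the $(2k-2)$-ary function
\[
\sum_x\nu(x)g'(x)S_{u_1}(x,\by)S_{u_2}(x,\by'),
\]
taken along the pairs belonging to $u_1$ and $u_2$.

\smallskip
{\sc Case 2.} For every $g\in G$ this map is a character.
\smallskip

The map is a linear combination of the distinct characters given by the classes $X$ of $\ld$, with coefficients $g[X]/g[A]$. So exactly one coefficient is nonzero, and $\ld$ is forced. Take $a,a',b,g$ from Lemma~\ref{lem:forced}. Choose a generator $u$ with different values on the classes $L(g\,b(\cdot,a))$ and $L(g\,b(\cdot,a'))$, and consider the $k$-ary function
\[
f(x',\by)=\sum_x\nu(x)g(x)b(x,x')S_u(x,\by).
\]
Taking differences in $\by$ along the pairs belonging to $u$ gives $x'\mapsto u(L(g\,b(\cdot,x')))$. This function belongs to $G_k$ and has different values at $a$ and $a'$. But $a,a'$ lie in one class of $\ld$, so this case is impossible.
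\end{proof}

For a prime $s$ dividing $q-1$, let $\mu_s\le\zF^*$ be the subgroup of order $s$. A partition $\ld$ is \emph{$s$-free} if it has at least two classes and, for every $n$, all functions $(A/\ld)^n\to\mu_s$ belong to $\cC$.

\begin{lemma}\label{lem:free}
If $\cC$ has unbounded order, then there is an $s$-free partition for some $s$.
\end{lemma}

\begin{proof}
Let $M\le\zF^*$ be a minimal subgroup such that the $M$-valued members of $\cC$ have unbounded order. Let $s$ be a prime dividing $|M|$, and suppose that $M\ne\mu_s$. The members with values in $M^s=\{c^s\mid c\in M\}$ have order less than some $N$. So if $f$ is $M$-valued, taking differences in $N$ of its variables gives a function whose $s$th power is $1$. The $\mu_s$-valued members therefore have unbounded order, contrary to the choice of $M$. Thus $M=\mu_s$.

Let $\ld$ be a coarsest partition such that the $\mu_s$-valued members of $\cC$ that depend only on the $\ld$-classes of their arguments have unbounded order. It has at least two classes. Denote this family by $\cP$, and view its members as functions on $A/\ld$. We show that $\ld$ is $s$-free.

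The $n$-ary members of $\cP$ form a vector space over $\zF_s$. If it is not the space of all functions, there are distinct $\bw_1,\dots,\bw_r\in(A/\ld)^n$ and integers $c_j$ not divisible by $s$ such that
\begin{equation}\label{equ:relation}
\prod_{j=1}^rf(\bw_j)^{c_j}=1\qquad\text{for all $n$-ary $f\in\cP$.}
\end{equation}
As $\cP$ contains the constants from $\mu_s$, we have $r\ge2$. For each $j<r$ choose a coordinate $i_j$ in which $\bw_j$ and $\bw_r$ differ, and set $\pi_j=(\bw_j[i_j],\bw_r[i_j])$.

Take any $(r-1)$-ary $g\in\cP$. Let $f(\bx)$ be the full difference of $g$ along the pairs $(\bw_j[i_j],\bx[i_j])$. Then $f\in\cP$, and $f(\bw_j)=1$ for $j<r$. By \eqref{equ:relation} also $f(\bw_r)=1$. So the full difference of $g$ along $\pi_1,\dots,\pi_{r-1}$ is $1$.

Let $\cQ_t\sse\cP$ consist of the functions obtained from members of $\cP$ by taking differences along $\pi_1,\dots,\pi_t$ in $t$ of their variables. The family $\cQ_0=\cP$ has unbounded order, while $\cQ_{r-1}$ contains only the constant $1$. Choose $t$ such that $\cQ_t$ has unbounded order and $\cQ_{t+1}$ has order less than some $N$.

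For any $k$, take $f\in\cQ_t$ of arity $N+k$ with a full difference other than $1$. Let $f'$ be obtained from $f$ by taking the first $N$ of these differences. Then $f'$ is $k$-ary and has a full difference other than $1$. Its difference along $\pi_{t+1}$ in any one variable is an $N$-fold difference of a member of $\cQ_{t+1}$, so it equals $1$. Thus $f'$ does not distinguish the two classes in $\pi_{t+1}$. Merging these classes gives a coarser partition with unbounded order, a contradiction.
\end{proof}

\begin{lemma}\label{lem:nofree}
There is no $s$-free partition.
\end{lemma}

\begin{proof}
Suppose that $\ld$ is a finest $s$-free partition.

\smallskip
{\sc Case 1.} $\ld$ is not forced.
\smallskip

Choose $g\in G$ such that $g[X]\ne0$ for at least two classes $X$. Give a tuple of classes $(X_1,\dots,X_n)$ the weight $\prod_ig[X_i]$. In a tuple of nonzero weight some class occurs at least $n/|A|$ times. Replacing any $q-1$ of these occurrences by another class with nonzero $g[X]$ does not change the weight. So for large $n$, every nonzero weight that occurs at all occurs at least $sp$ times.

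Since $s$ and $p$ are coprime, the tuples of each nonzero weight can be split into groups of sizes $s$ and $p$. Define $f:(A/\ld)^n\to\mu_s$ to take all $s$ values on each group of size $s$, and the value $1$ on all other tuples. Then $f\in\cC$, and
\[
\sum_\bx f(\bx)\prod_i\nu(x_i)g(x_i)=0.
\]
This contradicts the fact that members of $\cC$ are nowhere zero.

\smallskip
{\sc Case 2.} $\ld$ is forced.
\smallskip

Take $a,a',b,g$ from Lemma~\ref{lem:forced}, and set $\ell(x)=L(g\,b(\cdot,x))$. For any $f:(A/\ld)^{2n}\to\mu_s$ we have
\[
\sum_\by f(\bx,\by)\prod_{i=1}^n\frac{\nu(y_i)g(y_i)b(y_i,x_i)}{(g\,b(\cdot,x_i))[A]}
=f(\bx,\ell(x_1),\dots,\ell(x_n)),
\]
and the left side belongs to $\cC$. So the partition obtained by refining $\ld$ according to the value of $\ell$ is $s$-free. It is strictly finer than $\ld$ because $\ell(a)\ne\ell(a')$, a contradiction.
\end{proof}

\subsection{The Quadratic Case}

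\begin{proof}[Proof of Theorem~\ref{the:zero}]
By Lemmas~\ref{lem:amplify}--\ref{lem:nofree}, the family $\cC$ has order less than $3$. Define $\psi(h)=h[A]/1[A]$ for $h\in T$. For $t\in T$ and a function $\varphi:T\to\zF^*$, set $(\partial_t\varphi)(h)=\varphi(ht)/\varphi(h)$.

Let $h\in T$, and let $t_i=b_i(\cdot,c_i)$, $i=1,2,3$, be generators of $T$. Then $(\partial_{t_1}\partial_{t_2}\partial_{t_3}\psi)(h)$ is the full difference of
\[
\sum_x\nu(x)h(x)b_1(x,y_1)b_2(x,y_2)b_3(x,y_3)
\]
along the pairs $(a_0,c_i)$, so it equals $1$. The operators $\partial_t$ commute, and for any $\varphi$ the elements $t$ with $\partial_t\varphi=1$ form a subgroup. Hence $\partial_{t_1}\partial_{t_2}\partial_{t_3}\psi=1$ for all $t_1,t_2,t_3\in T$. It follows that
\[
\beta(h,h')=\frac{\psi(hh')}{\psi(h)\psi(h')}
\]
is multiplicative in each argument.

\smallskip
{\sc Claim.} The set $A$ can be identified with the character group $\widehat T$ of $T$. For every $t\in A$ there is $h_t\in T$ such that $\nu(yt)h_t(y)/\nu(y)$ does not depend on $y\in A$.
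\smallskip

\emph{Proof of the Claim.}
View $A$ as a subset of $\widehat T$, and extend $\nu$ by zero. For $h'\in T$ let $t=\beta(\cdot,h')\in\widehat T$. Expand both sides of $\psi(hh')=\psi(h')\psi(h)t(h)$ as combinations of characters of $h$. Comparing coefficients gives
\begin{equation}\label{equ:gauss}
\nu(\chi t)\,\chi(h')\,t(h')=\psi(h')\,\nu(\chi)\qquad\text{for all }\chi\in\widehat T.
\end{equation}
So $A$ is closed under multiplication by $t$. If $t=1$, then \eqref{equ:gauss} shows that $h'$ is constant on $A$, and so $h'=1$ because $h'(a_0)=1$. Thus $h'\mapsto\beta(\cdot,h')$ is an injective homomorphism from $T$ to $\widehat T$, and hence a bijection. Therefore $A=\widehat T$, and \eqref{equ:gauss} shows that we may take $h_t=h'$.
\hfill$\blacksquare$

\smallskip
Now $A$ is a group and the members of $T$ are its characters. In particular, every normal function is multiplicative in each argument. Apply Lemma~\ref{lem:feedback} to $h(a,a')=h_{a'/a}$, and set $t_i=x'_i/x_i$. Consider
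\[
\Phi(\by)=\prod_i\nu(y_i)\prod_{e=(i,j)}b_e(y_i,y_j).
\]
Replace every $y_i$ by $y_it_i$. Up to a constant, the product over the edges is multiplied by
\[
\prod_i\frac{F_i^{\bx'}(y_i)}{F_i^{\bx}(y_i)}=\prod_ih_{t_i}(y_i).
\]
By the Claim, the product over the vertices is divided by the same function, up to a constant. So $\Phi(\by\bt)=c\,\Phi(\by)$ for some constant $c$.

Some $t_i$ is not the identity. If $c=1$, multiply $\Phi$ by $h(y_i)$ for some $h\in T$ with $h(t_i)\ne1$. So we may assume that $c\ne1$. Then $\sum\Phi=c\sum\Phi$, and $\sum\Phi=0$. This contradicts the fact that members of $\cC$ are nowhere zero.
\end{proof}

\section{Tools for Reduction}\label{sec:tools}

We return to the Mal'tsev language $\Gm$. A function $F\in\cW$ is \emph{presented} if we are given an oracle for its values and a frame of its support. Its \emph{width} is the largest size of a projection of $\supp F$ onto one coordinate. Running times are measured in the number of variables, and an oracle call counts as one step. Since $\Gm$ is fixed, an algorithm may use $m$ and the finite sets of unary and binary members of $\cW$ as built-in data.

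\subsection{Supports of Marginals}

\begin{lemma}\label{lem:marginal}
Suppose that $\sum F$ can be computed in polynomial time for all presented $F$ of width at most $d$. Let $F(\bx,\by)$ be a presented function such that $F(\ba,\cdot)$ has width at most $d$ for every $\ba$. Then any value of $\sum_\by F(\bx,\by)$, and a frame of the support of this function, can be computed in polynomial time.
\end{lemma}

\begin{proof}
Let $\by=(y_1,\dots,y_k)$, and let $F_t$ be the sum of $F$ over $y_{t+1},\dots,y_k$. A value of $F_t$ is the total of a function of width at most $d$. This function is obtained from $F$ by fixing variables, so it is presented, and its total can be computed in polynomial time. The computation uses only the oracle and the frame of $F$.

We find frames of $\supp F_t$ for $t=k,k-1,\dots,0$. Given a frame of $\supp F_t$, by Lemma~\ref{lem:frames}(1) we only need a search procedure for $\supp F_{t-1}$. Suppose that some coordinates are prescribed. For each $b\in D$ compute a frame of the set $P_b$ of tuples $\bz$ that have the prescribed values and satisfy $F_t(\bz,b)\ne0$.

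By rectangularity, all rows $F_t(\bz,\cdot)$ with $\bz\in P_b$ have the same support $B$. Whether $F_{t-1}(\bz)$ is zero depends only on $\gm(\bz)=F_t(\bz,\cdot)U_B$. By Lemmas~\ref{lem:affine} and~\ref{lem:frames}(2) we can find a tuple of $P_b$ for every value that $\gm$ takes on $P_b$. Every tuple of $\supp F_{t-1}$ with the prescribed values lies in some $P_b$. So if there is one, then one of the tuples we have found is in $\supp F_{t-1}$.
\end{proof}

\subsection{Affine Quotients}

Let $B\sse D$ be definable, and let $\gm$ map $B$ onto an abelian group $X$ of order prime to $p$. We call $\gm$ an \emph{affine quotient} if the relation
\[
E=\{(y_1,y_2,y_3,y_4)\in B^4\mid\gm(y_1)\gm(y_3)=\gm(y_2)\gm(y_4)\}
\]
is definable. By fixing coordinates, the kernel of $\gm$ and its fibres are then definable too. For $g\in G_B$ and $\xi\in X$ set
\[
\ov g(\xi)=\sum_{y:\ \gm(y)=\xi}g(y).
\]

\begin{lemma}\label{lem:quotient}
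Let $\gm$ be an affine quotient, $g\in G_B$ and $u\in U_B$. Then $\ov g$ and $\ov{gu}$ have the same support. If this support is $X$, then $\ov{gu}/\ov g$ is constant.
\end{lemma}

\begin{proof}
The first statement holds because the fibres are definable and $u$ is neutral.

Suppose that $\ov g$ is nowhere zero, and set $\kappa=\ov{gu}/\ov g$. The function $\ov g\circ\gm$ belongs to $G_B$, as the kernel is definable. Let $e=g/(\ov g\circ\gm)\in G_B$. Then $\ov e=1$ and $\ov{eu}=\kappa$. Fix $b_0\in B$ with $\gm(b_0)=1$, and identify $E$ with its indicator function. For $y,y'\in B$,
\begin{equation}\label{equ:kappa}
\sum_zE(y,b_0,y',z)\,e(z)u(z)=\kappa(\gm(y)\gm(y')),\qquad
\sum_zE(y,b_0,y',z)\,e(z)=1.
\end{equation}
Define
\[
b(\xi,\xi')=\frac{\kappa(\xi\xi')\kappa(1)}{\kappa(\xi)\kappa(\xi')}.
\]
Let $X_0$ be the subgroup of those $t\in X$ for which $\kappa(t\xi)/\kappa(\xi)$ does not depend on $\xi$. Then $b$ is a symmetric function on $A=X/X_0$, and $\{b\}$ separates the points of $A$. Let $\nu$ be the constant $|X_0|$, which is nonzero in $\zF$.

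By \eqref{equ:kappa}, the value of any network over $A,\nu,\{b\}$ is the total of a function in $\cW$. Here each vertex is represented by a variable over $B$ with weight $e$. Up to a scalar, a twist is a product of functions $\xi\mapsto\kappa(\xi t)$. By \eqref{equ:kappa}, multiplying by one of these amounts to adding a variable $z$ that does not change the total, and then multiplying by $u(z)$. So by Lemma~\ref{lem:neutral}, changing the twists of a network does not change whether its value is zero.

Theorem~\ref{the:zero} now gives $|A|=1$. Thus $\kappa/\kappa(1)$ is a character of $X$. Since $\sum e=|X|\ne0$ and $u$ is neutral, $\sum\kappa=\sum eu\ne0$. A nontrivial character has sum zero, so $\kappa$ is constant.
\end{proof}

\subsection{Neutral Interactions}

\begin{lemma}\label{lem:twins}
Let $F\in\cW$ be given by an oracle, and let $\supp F$ be a given nonempty product $\prod_{v\in J}A_v$. Suppose that for each $v$, all the unary functions in $G_{A_v}$ obtained from $F$ by fixing the other variables lie in one coset of $U_{A_v}$. Then $\sum F$ can be computed in polynomial time.
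\end{lemma}

\begin{proof}
For $v\ne w$ let $\cK_{vw}$ be the set of binary $k\in\cW$ with support $A_v\times A_w$ satisfying the following conditions. All $k(\cdot,c)$, $c\in A_w$, lie in one coset of $U_{A_v}$, and all $k(a,\cdot)$, $a\in A_v$, lie in one coset of $U_{A_w}$. This set can be read from the built-in data. It contains every function obtained from $F$ by fixing the variables other than $v,w$ to values in their sets.

We maintain sets $E_v\sse A_v$ and weights $\omega_v:E_v\to\zF^*$ such that
\[
\sum F=\sum_{\bx\in\prod E_v}F(\bx)\prod_v\omega_v(x_v).
\]
Initially $E_v=A_v$ and $\omega_v=1$. Call distinct $a,a'\in E_v$ \emph{twins} if $k(a',\cdot)/k(a,\cdot)$ is constant on $E_w$ for all $w\ne v$ and all $k\in\cK_{vw}$. In this case, changing one coordinate at a time shows that
\[
F(\bx[v\mapsto a'])/F(\bx[v\mapsto a])
\]
has a constant value $\rho$ for $\bx\in\prod E_w$. We find $\rho$ with two oracle calls. We then remove $a'$ from $E_v$ and add $\rho\,\omega_v(a')$ to $\omega_v(a)$. If the result is zero, we remove $a$ as well. If some $E_v$ becomes empty, the answer is zero.

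Otherwise we continue until there are no twins. It remains to show that every $E_v$ is then a singleton, so that one more oracle call gives the answer.

Fix a tuple $\bs$ in the product of the final sets $E_v$. Let $g_v(a)=F(\bs[v\mapsto a])$, and let $\nu_v=\omega_vg_v$ on $E_v$. For $k\in\cK_{vw}$ set
\[
k^*(a,c)=\frac{k(a,c)\,k(s_v,s_w)}{k(a,s_w)\,k(s_v,c)}.
\]
Every function $k^*(\cdot,c)$ is neutral.

Consider a graph in which each vertex has a type $v\in J$, and each edge joins vertices of different types $v,w$ and carries some $k^*$ with $k\in\cK_{vw}$. A vertex of type $v$ may also carry unary factors $k^*(\cdot,c)$, where $k\in\cK_{vw}$ and $c$ is in the final set $E_w$. There are two sums associated with this graph. In the first, a vertex of type $v$ ranges over $A_v$ with weight $g_v$. In the second, it ranges over the final $E_v$ with weight $\nu_v$.

\smallskip
{\sc Claim.} The two sums are equal.
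\smallskip

\emph{Proof of the Claim.}
Repeat the steps of the algorithm in order, at all vertices of the relevant type. When $a,a'\in E_v$ were merged, each ratio $k^*(a',\cdot)/k^*(a,\cdot)$ was constant on the set $E_w$ current at that time. This set contains $s_w$, where the ratio is $1$. So no edge and no unary factor distinguishes $a$ from $a'$. Also $\rho=g_v(a')/g_v(a)$. Hence the step replaces the weights of $a$ and $a'$ by their sum, and this does not change the total.
\hfill$\blacksquare$

\smallskip
By Lemma~\ref{lem:neutral}, whether the first sum is zero does not depend on the unary factors. Now let $A=\prod_vE_v$ and $\nu(\bx)=\prod_v\nu_v(x_v)$. Let $\cB$ consist of the functions $(\bx,\bx')\mapsto k^*(x_v,x'_w)$ with $v\ne w$ and $k\in\cK_{vw}$. As there are no twins, $\cB$ separates points.

The value of a network over $A,\nu,\cB$ is a sum of the second kind, with one vertex of each type for every vertex of the network. Its twists become unary factors. So whether the value is zero does not depend on the twists. Theorem~\ref{the:zero} gives $|A|=1$.
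\end{proof}

\section{The Algorithm}\label{sec:algorithm}

\begin{proposition}\label{pro:sum}
For every $d$, the total $\sum F$ of a presented function $F\in\cW$ of width at most $d$ can be computed in polynomial time.
\end{proposition}

\begin{proof}
We use induction on $d$. If the width is at most $1$, the support has at most one tuple and there is nothing to prove. Let $d\ge2$.

The algorithm works in rounds. A round either returns the answer or replaces $F$ by $F\eta$, where the multiplier $\eta$ has the following properties:
\begin{itemize}
\item $\eta\in\cW$ and $\sum F\eta=\sum F$;
\item $\supp F\eta$ is a proper subset of $\supp F$, and the round computes a frame of it;
\item $\eta$ can be evaluated in polynomial time without the oracle.
\end{itemize}
By Lemma~\ref{lem:frames}(3) there are polynomially many rounds. The current function can always be evaluated in polynomial time with one call to the original oracle. So it is enough to carry out one round in polynomial time.

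Let $S=\supp F$, and let $A_v$ be the projection of $S$ onto coordinate $v$. If the width of $F$ is less than $d$, we use the induction hypothesis. Otherwise fix $\bs\in S$ and construct a set $J$ of variables as follows. Start with $J=\emptyset$, and consider in turn each $v$ with $|A_v|=d$. Add $v$ to $J$ if the tuples of $S$ that agree with $\bs$ on $J$ take all values of $A_v$ in coordinate $v$.

By rectangularity, $\pr_JS=\prod_{v\in J}A_v$. Also by rectangularity, once the variables of $J$ are fixed to any values, every other variable takes fewer than $d$ values in $S$. Let $F_J$ be the sum of $F$ over the variables outside $J$. By Lemma~\ref{lem:marginal} and the induction hypothesis, we can evaluate $F_J$ and compute a frame of $R=\supp F_J$. Using \eqref{equ:move} we test whether $R$ is the whole product.

\smallskip
{\sc Case 1.} $R\ne\prod_{v\in J}A_v$.
\smallskip

Let $\eta$ be the indicator function of $R$. The total does not change, and the support shrinks because $\pr_JS$ is the whole product. The frame of $R$ evaluates $\eta$, and Lemma~\ref{lem:frames}(1) gives the new frame.

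\smallskip
In the remaining cases $R=\prod_{v\in J}A_v$. For $w\in J$ and $\bx\in R$, let $\gm_w(\bx)\in G_{A_w}/U_{A_w}$ be the coset of the function $c\mapsto F_J(\bx[w\mapsto c])$. It does not depend on $x_w$. From now on we write $\bs$ for its projection onto $J$. By Lemma~\ref{lem:affine} and \eqref{equ:move},
\begin{equation}\label{equ:product}
\gm_w(\bx)=\gm_w(\bs)\prod_{v\in J\setminus\{w\}}\gm_{wv}(x_v),\qquad\text{where}\quad
\gm_{wv}(a)=\frac{\gm_w(\bs[v\mapsto a])}{\gm_w(\bs)}.
\end{equation}
We compute the tables of all the maps $\gm_{wv}$ and the values $\gm_w(\bs)$. After this, $\gm_w$ can be evaluated without the oracle.

\smallskip
{\sc Case 2.} All the maps $\gm_{wv}$ are constant.
\smallskip

Then every $\gm_w$ is constant. Lemma~\ref{lem:twins} applied to $F_J$ computes $\sum F_J=\sum F$.

\smallskip
{\sc Case 3.} Some map $\gm=\gm_{wv}$ is not constant.
\smallskip

Apply Lemma~\ref{lem:affine} to the binary function obtained from $F_J$ by fixing the variables other than $v,w$ according to $\bs$. It shows that the image $X$ of $\gm$ is a subgroup of $G_{A_w}/U_{A_w}$, and that $\gm:A_v\to X$ is an affine quotient. We have $|X|\ge2$.

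For $\bx\in R$ let $g_\bx(a)=F_J(\bx[v\mapsto a])$, and let $\ov{g_\bx}$ be formed with respect to $\gm$. Define $\eta$ on $R$ as follows.
\begin{itemize}
\item[(a)] If $\ov{g_\bx}(\xi)=0$ for some $\bx\in R$ and $\xi\in X$, set
\[
\eta(\bx)=\ov{g_\bx}(\gm(x_v))^{q-1}.
\]
\item[(b)] Otherwise set $\eta(\bx)=0$ when $\gm(x_v)\ne1$, and when $\gm(x_v)=1$ set
\[
\eta(\bx)=\frac{\sum_{\xi\in X}\ov{g_\bx}(\xi)}{\ov{g_\bx}(1)}.
\]
\end{itemize}
Extend $\eta$ by zero outside $R$. In both cases $\eta\in\cW$, because the kernel and the fibres of $\gm$ are definable.

In case (a) we delete fibres of $\gm$ on which $g_\bx$ sums to zero. In case (b) we keep one fibre and rescale it to have the sum of the whole of $g_\bx$. So $\sum F\eta=\sum F$. In both cases $\eta$ vanishes somewhere on $R=\pr_JS$, so the support shrinks.

By Lemma~\ref{lem:quotient}, both the support of $\ov{g_\bx}$ and the ratio in (b) depend only on the coset $\gm_v(\bx)$ of $g_\bx$. Lemma~\ref{lem:frames}(2) gives a tuple of $R$ for each value of $\gm_v$. By evaluating $g_\bx$ for these tuples we decide between (a) and (b), and we tabulate $\eta$ as a function of
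\[
\tau(\bx)=(\gm_v(\bx),x_v).
\]
By \eqref{equ:product}, $\eta$ can now be evaluated without the oracle.

Finally, by Lemma~\ref{lem:affine} the map $\tau$, viewed as a map on $S$, satisfies the hypothesis of Lemma~\ref{lem:frames}(2). Applying that lemma after prescribing some coordinates gives a search procedure for $\supp F\eta$. This relation is definable, and hence invariant. So Lemma~\ref{lem:frames}(1) gives its frame.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{the:main} and~\ref{the:weighted}]
The weight function of an instance is easy to evaluate, and Lemma~\ref{lem:BD} gives a frame of its support. So it is a presented function of width at most $|D|$, and Proposition~\ref{pro:sum} applies. The same holds if some of its variables are fixed to constants.
\end{proof}

The algorithm also handles nested modular quantifiers.

\begin{corollary}
If $\ang\cH_p$ has a Mal'tsev polymorphism, then a frame of the relation defined by a given $p$-mpp-formula can be computed in polynomial time, whatever the nesting of its quantifiers.
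\end{corollary}

\begin{proof}
We compute a frame for every subformula. Conjunctions are handled by Lemma~\ref{lem:frames}(1). For a quantifier, apply Lemma~\ref{lem:marginal} with $d=|D|$ to the indicator function of the subformula. The frame of the subformula serves as its oracle.
\end{proof}

\section{Complexity Classifications}\label{sec:classification}

\subsection{Conservative and 3-Element Structures}

A structure $\cH$ is \emph{$p$-conservative} if every subset of each of its sorts belongs to $\ang\cH_p$. A \emph{$p$-automorphic polynomial} is a binary polymorphism $f$ such that every map $f(a,\cdot)$ is the identity or a permutation of order $p$, and at least one is not the identity.

\begin{proof}[Proof of Corollary~\ref{cor:dichotomy}]
Theorems~1.2 and~1.3(2) of \cite{BK26}, in the numbering of the arXiv version, state that for the structures in the corollary $\#_p\CSP(\cH)$ is $\#_pP$-hard when $\ang\cH_p$ has no Mal'tsev polymorphism. When it has one, Theorem~\ref{the:main} applies.
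\end{proof}

The 3-element structures that have a $p$-automorphic polynomial are classified in \cite{BK26}, so no case of that paper remains open.

\subsection{Deciding the Condition}

Our condition refers to infinitely many relations. It can be decided by the counting argument of Lov\'asz \cite{Lovasz67}. See \cite{DR13,LM26} for related arguments in characteristic zero.

\begin{proposition}
It is decidable whether a given language over a finite field is Mal'tsev.
\end{proposition}

\begin{proof}
It suffices to test each Mal'tsev operation $m$. As $m$ is idempotent, we need only consider functions defined without fixing variables. Suppose that the support of such a function contains three tuples but not their image under $m$. By identifying and adding variables, we may assume that the free variables are indexed by $D^3$ and that the three tuples are the projections $\pi_1,\pi_2,\pi_3:D^3\to D$. So $m$ preserves all definable relations if and only if
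\[
f(\pi_1)f(\pi_2)f(\pi_3)=f(\pi_1)f(\pi_2)f(\pi_3)f(m)^{q-1}
\]
for every instance with these free variables, where $f$ is the sum of its weight function over the other variables.

Each side is the partition function of the same instance over a power of the domain, $D^3$ on the left and $D^{q+2}$ on the right. Here each constraint is interpreted as a product over the coordinates, and the free variables are fixed.

Consider the corresponding sums over assignments that are injective on the summed variables. Group all assignments by which summed variables receive equal values, and apply M\"obius inversion. This shows that the two sides agree on all instances with at most $k$ summed variables if and only if the injective sums do. The injective sums are zero on instances with more than $|D|^{q+2}$ summed variables. So it suffices to check instances with at most this many. Since $q$ copies of a constraint can be replaced by one, there are finitely many to check.
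\end{proof}

\subsection{Larger Domains}

Corollary~\ref{cor:dichotomy} may suggest that $p$-automorphic polynomials are the only obstacle to a converse of Theorem~\ref{the:main}. For odd $p$ this is false. Recall that a structure is \emph{$p$-rigid} if it has no automorphism of order $p$.

\begin{proposition}
For every odd prime $p$ there is a $p$-rigid structure $\cH$ with $3p-2$ elements and two reflexive binary relations that has no Mal'tsev polymorphism and no $p$-automorphic polynomial, and for which $\#_p\CSP(\cH)$ is solvable in polynomial time, even with constants.
\end{proposition}

\begin{proof}
The base set $H$ is a disjoint union of sets $H_0$ and $H_1$. The first relation is an equivalence relation $\theta$. The set $H_0$ consists of one class of size $p-1$ and one singleton class. The set $H_1$ consists of one class of size $p-1$ and $p-1$ singleton classes. The second relation is the quasi-order
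\[
{\preceq}=(H_0\times H)\cup(H_1\times H_1).
\]

The relation $\preceq$ is not rectangular, so there is no Mal'tsev polymorphism. Automorphisms preserve $H_0$ and $H_1$, and their number is $((p-1)!)^3$. So $\cH$ is $p$-rigid. Since both relations are reflexive, $f(a,\cdot)$ is an endomorphism for every binary polymorphism $f$. If it is a permutation then it is an automorphism, and it cannot have order $p$.

Given an instance, consider the connected components formed by its $\theta$-constraints. Each component is mapped entirely into $H_0$ or entirely into $H_1$, and the $\preceq$-constraints depend only on these choices. A component with $c$ variables and no constants has
\[
(p-1)^c+1\equiv(-1)^c+1\qquad\text{and}\qquad(p-1)^c+(p-1)\equiv(-1)^c-1\pmod p
\]
assignments into $H_0$ and $H_1$, respectively. Exactly one of these numbers is nonzero modulo $p$. A component containing a constant has assignments into at most one of the two sets, and they are easy to count. So at most one combination of choices contributes to the total modulo $p$. We find it, check the $\preceq$-constraints, and multiply the counts of the components.
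\end{proof}

In this example the set that cancels depends on the size of the component, and no automorphism of order $p$ is involved. A classification of $\#_p\CSP(\cH)$ for all finite structures will have to account for cancellations of this kind.

\end{document}
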